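\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{ithm}{Theorem}
\newtheorem{icor}[ithm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title[A Freiheitssatz for bounded cohomology]{A Freiheitssatz for bounded cohomology and simplicial volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in every one-relator product of locally indicable groups, bounded cohomology classes of the two factors extend simultaneously and isometrically. In particular, every bounded class of a Magnus subgroup extends to the ambient one-relator group with the same norm. It follows that, for manifolds with locally indicable fundamental groups, surgery along a loop which essentially crosses a connected sum sphere never decreases the simplicial volume. We also obtain isometric embeddings for stable commutator length.
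\end{abstract}

\maketitle

\section{Introduction}

The simplicial volume $\|M,\partial M\|$ of a compact oriented manifold measures how efficiently its fundamental class can be represented by real singular chains \cite{Gro82}. Throughout the paper manifolds are smooth, compact, connected and oriented, groups are countable, and coefficients are real.

Gromov showed that the simplicial volume is additive under connected sums in dimension at least three. Behind this fact lies an extension theorem: bounded cohomology classes of two groups $A$ and $B$ extend to $A*B$ with no loss of norm. The same is true for amalgams over amenable subgroups, which leads to additivity under amenable gluings \cite{Gro82,BBF14,Kue15}. These arguments use an action on a tree. Without such an action, the main extension results concern hyperbolically embedded subgroups \cite{HO13,FPS15}. They apply to exact classes and control the norm up to a multiplicative constant.

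In combinatorial group theory, the classical step beyond free products is to impose one relation. The Freiheitssatz of Magnus \cite{Mag30}, as generalized by Brodski\u{\i} and Howie \cite{Bro84,How81}, says that locally indicable factors survive in the quotient, whatever the relation is, as long as it involves both of them. This raises the question of whether their bounded cohomology survives as well, and whether additivity still holds. We have not seen the question in print in this generality, and as far as we know the answer was unknown even in degree two for one-relator groups. We answer it affirmatively in all degrees.

A group is \emph{locally indicable} if each of its non-trivial finitely generated subgroups surjects onto $\Z$. We call $w\in A*B$ \emph{admissible} if it is conjugate to a word
\[
a_1b_1\cdots a_kb_k,\qquad k\geq 1,\quad a_i\in A\setminus\{1\},\quad b_i\in B\setminus\{1\},
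\]
such that $\langle a_1,\dots,a_k\rangle$ and $\langle b_1,\dots,b_k\rangle$ are locally indicable. If $A$ and $B$ are locally indicable, this only means that $w$ is not conjugate into a factor. Direct sums of bounded cohomology groups carry the maximum of the seminorms.

\begin{ithm}\label{thm:main}
Let $w\in A*B$ be admissible and let $G=(A*B)/\ncl{w}$. Then, for every $n\geq 2$, the restriction map
\[
H^n_b(G)\longrightarrow H^n_b(A)\oplus H^n_b(B)
\]
has a linear isometric right inverse.
\end{ithm}

\begin{rem*}
Some assumption on the letters of $w$ is needed. If $A$ is normally generated by an element $a$ of order $2$, and $B$ by an element $b$ of order $3$, then $(A*B)/\ncl{ab}$ is trivial.
\end{rem*}

Let $G=\langle X\mid r\rangle$, with $r$ non-trivial and cyclically reduced. A \emph{Magnus subgroup} of $G$ is a subgroup generated by a subset of $X$ which omits a letter occurring in $r$. Such subgroups may be distorted and need not be malnormal, so they are not hyperbolically embedded in general.

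\begin{icor}\label{cor:magnus}
Let $A$ be a Magnus subgroup of a one-relator group $G$. Then, for every $n\geq2$, the restriction $H^n_b(G)\to H^n_b(A)$ has a linear isometric right inverse.
\end{icor}

The geometric counterpart of imposing one relation is surgery along a loop.

\begin{ithm}\label{thm:surgery}
Let $M_1$ and $M_2$ be $n$-manifolds, $n\geq3$, whose boundary components (if any) have amenable fundamental groups. Let $\gamma$ be an embedded loop in the interior of $M_1\#M_2$ representing an admissible element of $\pi_1(M_1)*\pi_1(M_2)$. Let $M$ be obtained by replacing a tubular neighbourhood of $\gamma$ with any manifold $V$ bounded by $S^1\times S^{n-2}$. Then
\[
\|M,\partial M\|\geq\|M_1,\partial M_1\|+\|M_2,\partial M_2\|.
\]
Equality holds if $n\geq4$ and $V=D^2\times S^{n-2}$.
\end{ithm}

The fundamental group of a prime $3$-manifold with positive first Betti number is locally indicable \cite[Section 6]{How82}. We therefore get the following special case.

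\begin{icor}\label{cor:dehn}
Let $M_1$ and $M_2$ be prime $3$-manifolds with empty or toroidal boundary and positive first Betti number. Let $K\subseteq M_1\#M_2$ be a knot which cannot be homotoped off the connected sum sphere. Then every manifold $M$ obtained by Dehn surgery on $K$ satisfies
\[
\|M,\partial M\|\geq\|M_1,\partial M_1\|+\|M_2,\partial M_2\|.
\]
\end{icor}

In degree two our construction applies to stable commutator length. Embeddings which preserve it have been found among free groups by Calegari and Walker \cite{CW11}, and among surface groups by Marchand \cite{Mar23}.

\begin{ithm}\label{thm:scl}
Let $w\in A*B$ be admissible, let $G=(A*B)/\ncl{w}$, and assume that the projection of $w$ to $H_1(B)$ is non-zero. Then every quasimorphism on $A$ extends to a quasimorphism on $G$ with the same defect, and
\[
\operatorname{scl}_G(a)=\operatorname{scl}_A(a)\qquad\text{for every } a\in A.
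\]
In particular, this holds for every Magnus subgroup of $\langle X\mid r\rangle$ which omits a letter having non-zero exponent sum in $r$.
\end{ithm}

To prove Theorem \ref{thm:main} we construct approximate random homomorphisms from $G$ back to $A*B$. This amounts to solving, on most of a probability space, a family of equations modelled on $w$. We show that after discarding a small proportion of the equations the family becomes triangular, so that it can be solved one unknown at a time.

The induction which produces the triangular form is a measured version of the method of Magnus and of Howie's towers \cite{How81}. It is close in spirit to the computation of the cost of one-relator groups by Poulin and Wr\'obel \cite{PW25}. Pulling back bounded classes along measurable cocycles is a standard technique, see \cite{MS06}. Infinite cyclic covers were recently used to compare simplicial volumes by Agol and Ren \cite{AR26}, in the setting of fibered knots.

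\begin{rem*}
Theorem \ref{thm:main} can be iterated, so it also covers presentations built by repeatedly adding one free factor and one admissible relator. We do not know whether bounded classes of a locally indicable group extend over an arbitrary non-singular system of equations. The method of this paper does not settle that case.
\end{rem*}

\subsection*{Plan of the paper}
Section \ref{sec:prelim} collects the known results that we use. In Section \ref{sec:layer} we construct the probability spaces on which our equations become triangular, and in Section \ref{sec:cocycle} we solve these equations. Theorem \ref{thm:main} and Corollary \ref{cor:magnus} are proved in Section \ref{sec:main}. Sections \ref{sec:surgery} and \ref{sec:scl} contain the proofs of Theorem \ref{thm:surgery} and Theorem \ref{thm:scl}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Bounded cohomology}
For a group $\Gamma$, let $C^n_b(\Gamma)$ be the space of bounded functions $\Gamma^{n+1}\to\R$ which are invariant under the diagonal left action of $\Gamma$, with the supremum norm. The differential is
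\[
\delta\varphi(g_0,\dots,g_{n+1})=\sum_{i=0}^{n+1}(-1)^i\varphi(g_0,\dots,\widehat{g_i},\dots,g_{n+1}),
\]
and the cohomology $H^n_b(\Gamma)$ carries the quotient seminorm $\|\cdot\|_\infty$. Maps induced by homomorphisms do not increase this seminorm. We need the following case of the extension theorem for graphs of groups.

\begin{thm}[{\cite[Theorem 1]{BBF14}}]\label{thm:free}
For every $n\geq2$, the restriction $H^n_b(A*B)\to H^n_b(A)\oplus H^n_b(B)$ has a linear isometric right inverse.
\end{thm}

\subsection{Simplicial volume}
The simplicial volume of an $n$-manifold $M$ is the $\ell^1$-seminorm of $[M,\partial M]\in H_n(M,\partial M)$. It is related to bounded cohomology by the following facts, for which we refer to \cite{Gro82,Fri17} and, for the last one, to \cite[Theorem 2]{BBF14}.

\begin{thm}\label{thm:standard}
Let $(Z,Y)$ be a pair of countable CW-complexes, with $Z$ connected, and let $n\geq2$.
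\begin{enumerate}
\item For every $\alpha\in H_n(Z,Y)$,
\[
\|\alpha\|_1=\max\{\langle\varphi,\alpha\rangle : \varphi\in H^n_b(Z,Y),\ \|\varphi\|_\infty\leq1\}.
\]
\item There is a natural isometric isomorphism $H^n_b(Z)\cong H^n_b(\pi_1(Z))$.
\item If all the components of $Y$ have amenable fundamental groups, then $H^n_b(Z,Y)\to H^n_b(Z)$ is an isometric isomorphism.
\end{enumerate}
\end{thm}

\subsection{One-relator products}
A \emph{subword} of $a_1b_1\cdots a_kb_k$ is a product of consecutive letters. The following theorem gathers the basic properties of one-relator products. Its last item generalizes a theorem of Weinbaum \cite{Wei72}.

\begin{thm}[\cite{Bro84,How81,How82}]\label{thm:howie}
Let $A_0$ and $B_0$ be locally indicable groups. Let $w\in A_0*B_0$ be a cyclically reduced word of length at least two which is not a proper power, and let $G_0=(A_0*B_0)/\ncl{w}$. Then:
\begin{enumerate}
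\item $A_0$ and $B_0$ embed in $G_0$;
\item $G_0$ is locally indicable;
\item no non-empty proper subword of $w$ is trivial in $G_0$.
\end{enumerate}
\end{thm}

We use this theorem only through the following consequence.

\begin{lemma}\label{lem:prefix}
Let $w=a_1b_1\cdots a_kb_k\in A*B$ be admissible and not a proper power, and let $G=(A*B)/\ncl{w}$. For $1\leq i\leq 2k$, let $p_i\in G$ be the product of the first $i$ letters of $w$. Then $p_1,\dots,p_{2k}$ are pairwise distinct and lie in a locally indicable subgroup of $G$.
\end{lemma}

\begin{proof}
Apply Theorem \ref{thm:howie} to $A_0=\langle a_1,\dots,a_k\rangle$ and $B_0=\langle b_1,\dots,b_k\rangle$. By item (1) we have $G=A*_{A_0}G_0*_{B_0}B$, so the locally indicable group $G_0$ embeds in $G$. It contains every $p_i$. If $1\leq i<j\leq2k$, then $p_i^{-1}p_j$ is represented by a non-empty proper subword of $w$, hence it is non-trivial.
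\end{proof}

\subsection{Quasimorphisms and stable commutator length}\label{subsec:scl}
The \emph{defect} of a function $f\colon\Gamma\to\R$ is
\[
D(f)=\sup_{g,h\in\Gamma}|f(g)+f(h)-f(gh)|,
\]
and $f$ is a \emph{quasimorphism} if $D(f)<\infty$. We do not require quasimorphisms to be homogeneous. For $g\in\Gamma$ set
\[
|g|_\Gamma=\sup\{f(g): D(f)\leq1\}\in[0,\infty].
\]
By the Hahn--Banach theorem, this is the infimum of the $\ell^1$-norms of the real $2$-chains with boundary $g$ in the bar complex of $\Gamma$. Bavard's description of stable commutator length as a stable filling norm (\cite{Bav91}, see also \cite[Section 2.5]{Cal09}) then reads
\begin{equation}\label{eq:bavard}
\operatorname{scl}_\Gamma(g)=\frac14\lim_{m\to\infty}\frac{|g^m|_\Gamma}{m}.
\end{equation}
Both sides are infinite when $g$ is non-zero in $H_1(\Gamma)$.

\section{Layerings of measure-preserving actions}\label{sec:layer}

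By a \emph{$G$-space} we mean a probability space $(\Omega,\mu)$ with a measure-preserving \emph{right} action of $G$. The action is not required to be free.

\begin{defn}\label{defn:layer}
Let $S\subseteq G$ be finite and non-empty, and let $\Omega$ be a $G$-space. An \emph{$S$-layering} of $\Omega$ is a finite sequence $(R_1,s_1),\dots,(R_m,s_m)$, where $R_j\subseteq\Omega$ is measurable and $s_j\in S$, such that
\begin{equation}\label{eq:layer}
R_js_j\cap R_is=\emptyset\qquad\text{whenever } i\leq j,\ s\in S \text{ and } (i,s)\neq(j,s_j).
\end{equation}
Its \emph{density} is $\mu(R_1\cup\dots\cup R_m)$.
\end{defn}

One should think that every point $\omega\in\Omega$ carries an equation, whose unknowns sit at the points $\omega s$, $s\in S$. Condition \eqref{eq:layer} says that, for $\omega\in R_j$, the unknown at $\omega s_j$ occurs exactly once among all the equations of the first $j$ layers.

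\begin{lemma}\label{lem:coind}
Let $H$ be a subgroup of $G$ containing $S$. If some $H$-space has an $S$-layering, then some $G$-space has an $S$-layering of the same density.
\end{lemma}

\begin{proof}
Let $\Omega_0$ be the given $H$-space and consider the co-induced space
\[
\Omega=\{x\colon G\to\Omega_0 : x(gh)=x(g)h \text{ for all } g\in G,\ h\in H\},
\]
with the action $(xg)(g')=x(gg')$. A choice of coset representatives, including $1$, identifies $\Omega$ with $\Omega_0^{G/H}$, and we give $\Omega$ the product measure. An element of $G$ permutes the coordinates and acts on each of them by an element of $H$, so it preserves this measure. The map $x\mapsto x(1)$ is $H$-equivariant and measure-preserving. The preimages of the layers of $\Omega_0$ form the required layering.
\end{proof}

\begin{prop}\label{prop:layer}
Let $S$ be a finite non-empty subset of a locally indicable subgroup of $G$. For every $\varepsilon>0$, some $G$-space has an $S$-layering of density at least $1-\varepsilon$.
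\end{prop}

\begin{proof}
We argue by induction on $|S|$, for all groups at once. If $S=\{s\}$, we take a one-point space $\Omega$ with the single layer $(\Omega,s)$.

Let $|S|\geq2$ and fix $s_0\in S$. If $(R_j,s_0^{-1}s_j)_j$ is an $s_0^{-1}S$-layering, then $(R_js_0^{-1},s_j)_j$ is an $S$-layering of the same density. Hence we may assume that $1\in S$. By Lemma \ref{lem:coind} we may also assume that $S$ generates $G$. Then $G$ is non-trivial, finitely generated and locally indicable, so there is an epimorphism $\lambda\colon G\to\Z$. Since $S$ generates $G$ and contains $1$, the map $\lambda$ is not constant on $S$. Set
\[
\ell=\max\lambda(S),\qquad d=\ell-\min\lambda(S),\qquad S'=\{s\in S:\lambda(s)=\ell\}.
\]
The set $S'$ is a non-empty proper subset of $S$. By induction, some $G$-space $\Omega'$ has an $S'$-layering $(R'_1,s'_1),\dots,(R'_m,s'_m)$ of density at least $1-\varepsilon/2$.

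Choose an integer $N>d$ with $d/N\leq\varepsilon/2$. Let $\Omega=\Omega'\times\Z/N\Z$, with the uniform measure on the second factor and the action
\[
(\omega,t)g=(\omega g,\,t+\lambda(g)).
\]
For integers $d\leq t\leq N-1$ and $1\leq j\leq m$, set
\[
R_{t,j}=R'_j\times\{t\},\qquad s_{t,j}=s'_j,
\]
and order the pairs $(t,j)$ lexicographically. The complement of the union of these sets has measure at most $\varepsilon/2+d/N\leq\varepsilon$.

It remains to check \eqref{eq:layer}. Let $(u,i)\leq(t,j)$, let $s\in S$, and suppose that $R_{t,j}s'_j$ meets $R_{u,i}s$. Comparing the second coordinates gives
\[
t+\ell\equiv u+\lambda(s)\pmod N.
\]
Both integers lie in $[\ell,\ell+N-1]$, because $d\leq u\leq t\leq N-1$ and $\ell-d\leq\lambda(s)\leq\ell$. Hence they are equal. As $u\leq t$ and $\lambda(s)\leq\ell$, this forces $u=t$ and $s\in S'$. In particular $i\leq j$. Comparing the first coordinates, we see that $R'_js'_j$ meets $R'_is$. Condition \eqref{eq:layer} for the $S'$-layering now gives $i=j$ and $s=s'_j$, as desired.
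\end{proof}

\section{Cocycles which almost kill the relator}\label{sec:cocycle}

In this section $w=a_1b_1\cdots a_kb_k$ is admissible and is not a proper power. We write $F=A*B$ and $G=F/\ncl{w}$. Every $G$-space is regarded as an $F$-space on which $\ncl{w}$ acts trivially.

A \emph{cocycle} over a $G$-space $\Omega$ is a measurable map $\kappa\colon F\times\Omega\to F$ such that
\begin{equation}\label{eq:cocycle}
\kappa(gh,\omega)=\kappa(g,\omega)\,\kappa(h,\omega g)\qquad\text{for all } g,h\in F,\ \omega\in\Omega.
\end{equation}
Let $L$ be the group of measurable maps $\Omega\to F$, on which $F$ acts by $(g\cdot u)(\omega)=u(\omega g)$. Equation \eqref{eq:cocycle} says that $g\mapsto(\kappa(g,\cdot),g)$ is a homomorphism $F\to L\rtimes F$. Since $F$ is a free product, a cocycle may therefore be prescribed independently on $A$ and on $B$. In particular, every $\theta\in L$ determines a unique cocycle $\kappa_\theta$ such that
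\begin{equation}\label{eq:kappa}
\kappa_\theta(a,\omega)=a,\qquad \kappa_\theta(b,\omega)=\theta(\omega)\,b\,\theta(\omega b)^{-1}\qquad(a\in A,\ b\in B).
\end{equation}

\begin{prop}\label{prop:theta}
For every $\varepsilon>0$ there exist a $G$-space $(\Omega,\mu)$ and a measurable map $\theta\colon\Omega\to F$ such that
\[
\mu\{\omega:\kappa_\theta(w,\omega)\neq1\}\leq\varepsilon.
\]
\end{prop}

\begin{proof}
Let $S=\{p_1,\dots,p_{2k}\}\subseteq G$ be as in Lemma \ref{lem:prefix}. By \eqref{eq:cocycle} and \eqref{eq:kappa},
\begin{equation}\label{eq:word}
\kappa_\theta(w,\omega)=\prod_{i=1}^k a_i\,\theta(\omega p_{2i-1})\,b_i\,\theta(\omega p_{2i})^{-1},
\end{equation}
where the factors are ordered from left to right. Since the $p_i$ are distinct, each $s\in S$ contributes exactly one factor $\theta(\omega s)^{\pm1}$.

By Proposition \ref{prop:layer}, some $G$-space $\Omega$ has an $S$-layering $(R_j,s_j)_{j\leq m}$ of density at least $1-\varepsilon$. We define measurable maps $\theta_0,\dots,\theta_m\colon\Omega\to F$ such that $\kappa_{\theta_j}(w,\cdot)=1$ on $R_1\cup\dots\cup R_j$, starting from the constant map $\theta_0=1$.

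Given $\theta_{j-1}$, we set $\theta_j=\theta_{j-1}$ outside $R_js_j$. Let $\omega\in R_j$. By \eqref{eq:layer}, the points $\omega s$ with $s\in S\setminus\{s_j\}$ lie outside $R_js_j$, so $\theta_j$ is already defined there. Hence exactly one value of $\theta_j(\omega s_j)\in F$ makes the product \eqref{eq:word} trivial, and we choose this value. As $\omega\mapsto\omega s_j$ is injective, this defines $\theta_j$ on $R_js_j$. The new values are given by a fixed word in translates of $\theta_{j-1}$, so $\theta_j$ is measurable. Finally, if $i<j$ and $\omega\in R_i$, then by \eqref{eq:layer} no point of $\omega S$ lies in $R_js_j$. Thus $\kappa_{\theta_j}(w,\omega)=\kappa_{\theta_{j-1}}(w,\omega)=1$.

The map $\theta=\theta_m$ has the required property.
\end{proof}

\begin{lemma}\label{lem:normal}
Let $\theta$ be as in Proposition \ref{prop:theta}, and let $r\in F$ be a product of $q$ conjugates of $w^{\pm1}$. Then, for every $g\in F$,
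\[
\mu\{\omega:\kappa_\theta(gr,\omega)\neq\kappa_\theta(g,\omega)\}\leq q\varepsilon.
\]
\end{lemma}

\begin{proof}
Write $\kappa=\kappa_\theta$. Since $\ncl{w}$ acts trivially on $\Omega$, equation \eqref{eq:cocycle} shows that $\kappa(\cdot,\omega)$ restricts to a homomorphism on $\ncl{w}$, and that
\[
\kappa(uwu^{-1},\omega)=\kappa(u,\omega)\,\kappa(w,\omega u)\,\kappa(u,\omega)^{-1}\qquad\text{for every } u\in F.
\]
The action preserves $\mu$, so $\kappa(r,\cdot)$ is trivial outside a set of measure at most $q\varepsilon$. We conclude using $\kappa(gr,\omega)=\kappa(g,\omega)\kappa(r,\omega g)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We deduce Theorem \ref{thm:main} from a statement about cochains, which we use again in Section \ref{sec:scl}. If $\varphi$ is a cochain on $A*B$ or on $G$, we denote its pull-backs to the factors by $\varphi|_A$ and $\varphi|_B$.

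\begin{prop}\label{prop:T}
Let $w\in F=A*B$ be admissible and let $G=F/\ncl{w}$. There is a chain map $T\colon C^\bullet_b(F)\to C^\bullet_b(G)$ of norm at most one such that:
\begin{enumerate}
\item $(T\varphi)|_A=\varphi|_A$ for every cochain $\varphi$;
\item $(T\varphi)|_B$ and $\varphi|_B$ define the same class in $H^n_b(B)$ for every cocycle $\varphi$ of degree $n\geq1$.
\end{enumerate}
\end{prop}

\begin{proof}
Up to conjugacy, $w$ is a power of a word $u=a_1b_1\cdots a_kb_k$ which is not a proper power. The word $u$ has the same letters as $w$, so it is admissible. The projection $G\to F/\ncl{u}$ commutes with the maps from $A$ and $B$, hence the statement for $u$ implies the one for $w$. We may thus assume that $w=u$.

Given a $G$-space $(\Omega,\mu)$ and a measurable map $\theta\colon\Omega\to F$, we set
\[
T_\theta\varphi(g_0,\dots,g_n)=\int_\Omega\varphi\bigl(\kappa_\theta(g_0,\omega),\dots,\kappa_\theta(g_n,\omega)\bigr)\,d\mu(\omega)
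\]
for $\varphi\in C^n_b(F)$ and $g_0,\dots,g_n\in F$. We have $\kappa_\theta(gg_i,\omega)=\kappa_\theta(g,\omega)\kappa_\theta(g_i,\omega g)$, so the invariance of $\varphi$ and of $\mu$ implies that $T_\theta\varphi$ is $F$-invariant. Thus $T_\theta$ is a chain map from $C^\bullet_b(F)$ to itself, of norm at most one. By \eqref{eq:kappa}, it satisfies $(T_\theta\varphi)|_A=\varphi|_A$.

For $x\in B$ and $\omega\in\Omega$, write $x^\omega=x\,\theta(\omega x)^{-1}\in F$. Then $\kappa_\theta(x,\omega)=\theta(\omega)x^\omega$, and therefore
\[
T_\theta\varphi(x_0,\dots,x_n)=\int_\Omega\varphi(x_0^\omega,\dots,x_n^\omega)\,d\mu(\omega)\qquad\text{for } x_0,\dots,x_n\in B.
\]
For $n\geq1$, define a function on $B^n$ by
\[
P_\theta\varphi(x_0,\dots,x_{n-1})=\sum_{i=0}^{n-1}(-1)^i\int_\Omega\varphi(x_0,\dots,x_i,x_i^\omega,\dots,x_{n-1}^\omega)\,d\mu(\omega).
\]
It is bounded by $n\|\varphi\|_\infty$, and it is $B$-invariant because $(yx)^\omega=y\,x^{\omega y}$ for $x,y\in B$. The usual prism identity, integrated over $\Omega$, gives
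\begin{equation}\label{eq:prism}
(T_\theta\varphi)|_B-\varphi|_B=\delta P_\theta\varphi+P_\theta\delta\varphi.
\end{equation}

For every integer $m\geq1$, let $\theta(m)$ be a map provided by Proposition \ref{prop:theta} for $\varepsilon=1/m$. Fix a non-principal ultrafilter on the positive integers, and let $T\varphi$ and $P\varphi$ be the pointwise ultralimits of $T_{\theta(m)}\varphi$ and $P_{\theta(m)}\varphi$. The bounds above do not depend on $\theta$, so these limits exist and are bounded. All the identities above pass to the limit. Hence $T$ is a chain map of norm at most one which satisfies (1), and (2) follows from \eqref{eq:prism}.

We are left to show that $T\varphi$ descends to $G^{n+1}$. Let $r\in\ncl{w}$ be a product of $q$ conjugates of $w^{\pm1}$. By Lemma \ref{lem:normal},
\[
\bigl|T_{\theta(m)}\varphi(g_0,\dots,g_ir,\dots,g_n)-T_{\theta(m)}\varphi(g_0,\dots,g_i,\dots,g_n)\bigr|\leq\frac{2q}{m}\|\varphi\|_\infty.
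\]
The number $q$ does not depend on $m$. It follows that $T\varphi(g_0,\dots,g_n)$ only depends on the images of $g_0,\dots,g_n$ in $G$, so $T\varphi$ is an element of $C^n_b(G)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Compose the map $H^n_b(A)\oplus H^n_b(B)\to H^n_b(A*B)$ of Theorem \ref{thm:free} with the map induced by $T$. By Proposition \ref{prop:T}, the composition is a linear right inverse of the restriction, and it does not increase seminorms. Since the restriction does not increase seminorms either, this right inverse is isometric.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:magnus}]
Let $x$ be a letter which occurs in $r$ and is omitted by $A$. By the Freiheitssatz, $X\setminus\{x\}$ freely generates a subgroup of $G$, and $A$ is a retract of this subgroup. Pulling back along the retraction, we may assume that $A$ is generated by $X\setminus\{x\}$. If $r$ is a power of $x$, then $A$ is a retract of $G$ and we are done. Otherwise $r$ is an admissible element of $A*\langle x\rangle$, since free groups are locally indicable, and Theorem \ref{thm:main} applies.
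\end{proof}

\section{Proof of Theorem \ref{thm:surgery}}\label{sec:surgery}

Let $A=\pi_1(M_1)$ and $B=\pi_1(M_2)$, let $w\in A*B$ be represented by $\gamma$, and let $G=(A*B)/\ncl{w}$. Form the wedge $M_1\vee M_2$ at an interior point $z$. By attaching a $2$-cell along $w$, and then cells of higher dimension, we obtain a countable aspherical CW-complex $Z$ with fundamental group $G$. It contains $Y=\partial M_1\sqcup\partial M_2=\partial M$. Let
\[
\alpha\in H_n(Z,Y)
\]
be the sum of the images of $[M_1,\partial M_1]$ and $[M_2,\partial M_2]$.

\begin{lemma}\label{lem:alpha}
We have $\|\alpha\|_1=\|M_1,\partial M_1\|+\|M_2,\partial M_2\|$.
\end{lemma}

\begin{proof}
The inequality $\leq$ is immediate. For the other one, Theorem \ref{thm:standard}(1) gives classes $\varphi_i\in H^n_b(M_i,\partial M_i)$ such that
\[
\|\varphi_i\|_\infty\leq1,\qquad\langle\varphi_i,[M_i,\partial M_i]\rangle=\|M_i,\partial M_i\|.
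\]
By Theorem \ref{thm:standard}(2) and (3), the restriction map
\[
H^n_b(Z,Y)\longrightarrow H^n_b(M_1,\partial M_1)\oplus H^n_b(M_2,\partial M_2)
\]
is isometrically identified with the map of Theorem \ref{thm:main}. Hence $(\varphi_1,\varphi_2)$ is the restriction of a class $\varphi$ with $\|\varphi\|_\infty\leq1$. Therefore
\[
\|\alpha\|_1\geq\langle\varphi,\alpha\rangle=\|M_1,\partial M_1\|+\|M_2,\partial M_2\|.\qedhere
\]
\end{proof}

Let $U$ be the tubular neighbourhood of $\gamma$ and let $E$ be the closure of its complement, so that $M_1\#M_2=E\cup U$ and $M=E\cup V$. Collapsing the connected sum sphere gives a map $f\colon M_1\#M_2\to Z$ which is the identity on $Y$ and sends the fundamental class to $\alpha$. The loop $f(\gamma)$ is null-homotopic, and $U$ deformation retracts onto $\gamma$. After a homotopy relative to $Y$, we may thus assume that $f(U)=\{z\}$.

Let $f'\colon M\to Z$ agree with $f$ on $E$ and send $V$ to $z$. In $H_n(Z,Y\cup\{z\})$, both $\alpha$ and $f'_*[M,\partial M]$ are equal to the image of $[E,\partial E]$. Since $H_n(Z,Y)\to H_n(Z,Y\cup\{z\})$ is an isomorphism, we get $f'_*[M,\partial M]=\alpha$. By Lemma \ref{lem:alpha},
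\[
\|M,\partial M\|\geq\|\alpha\|_1=\|M_1,\partial M_1\|+\|M_2,\partial M_2\|.
\]

Assume now that $n\geq4$ and $V=D^2\times S^{n-2}$. Then $\gamma$ has codimension at least three, so $\pi_1(E)=A*B$. Moreover, $V$ is simply connected and a generator of $\pi_1(\partial V)\cong\Z$ is sent to a conjugate of $w^{\pm1}$. By van Kampen's theorem, $f'$ induces an isomorphism on fundamental groups. By Theorem \ref{thm:standard}(2) and (3), it induces an isometric isomorphism $H^n_b(Z,Y)\to H^n_b(M,\partial M)$. Theorem \ref{thm:standard}(1) then gives $\|M,\partial M\|=\|\alpha\|_1$, which concludes the proof. \qed

\section{Proof of Theorem \ref{thm:scl}}\label{sec:scl}

Let $F=A*B$. By assumption there is a homomorphism $\chi\colon F\to\R$ which vanishes on $A$ and satisfies $\chi(w)=1$. It removes the obstructions coming from ordinary cohomology.

\begin{lemma}\label{lem:ordinary}
Every homomorphism $A\to\R$ extends to $G$, and the restriction $H^2(G)\to H^2(A)\oplus H^2(B)$ is injective.
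\end{lemma}

\begin{proof}
Extend a given homomorphism $A\to\R$ to a homomorphism $\eta\colon F\to\R$. Then $\eta-\eta(w)\chi$ agrees with $\eta$ on $A$ and vanishes on $w$, so it descends to $G$.

For the second statement, consider the exact sequence
\[
H^1(F)\longrightarrow H^1(\ncl{w})^G\longrightarrow H^2(G)\longrightarrow H^2(F)=H^2(A)\oplus H^2(B).
\]
A conjugation-invariant homomorphism $\ncl{w}\to\R$ is determined by its value on $w$, so it is the restriction of a multiple of $\chi$. Hence the first map is surjective, and the last one is injective.
\end{proof}

For a function $f$ on a group, write
\[
df(g_0,g_1,g_2)=f(g_0^{-1}g_1)+f(g_1^{-1}g_2)-f(g_0^{-1}g_2).
\]
The cochains of this form are exactly the ordinary $2$-coboundaries, and $\|df\|_\infty=D(f)$.

Let $f$ be a quasimorphism on $A$, let $\rho\colon F\to A$ be the retraction which kills $B$, and let $\varphi=d(f\circ\rho)\in C^2_b(F)$. By Proposition \ref{prop:T}, the cocycle $T\varphi\in C^2_b(G)$ has norm at most $D(f)$, restricts to $df$ on $A$, and restricts to an ordinary coboundary on $B$. By Lemma \ref{lem:ordinary}, there is a function $f'\colon G\to\R$ with $df'=T\varphi$. Then $D(f')\leq D(f)$, and $f'|_A-f$ is a homomorphism. We extend this homomorphism to $G$, using Lemma \ref{lem:ordinary} again, and subtract it from $f'$. The result is an extension of $f$ with defect at most $D(f)$, hence exactly $D(f)$.

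In the notation of Subsection \ref{subsec:scl}, it follows that $|a|_G=|a|_A$ for every $a\in A$. By \eqref{eq:bavard}, we obtain $\operatorname{scl}_G(a)=\operatorname{scl}_A(a)$.

Finally, the statement about Magnus subgroups follows from the reduction used for Corollary \ref{cor:magnus}, choosing as $x$ an omitted letter with non-zero exponent sum in $r$. \qed

\begin{rem}
The homological assumption cannot be removed from Theorem \ref{thm:scl}. Let
\[
G=\langle x_1,y_1,x_2,y_2,x_3,y_3\mid[x_1,y_1][x_2,y_2][x_3,y_3]\rangle,
\]
and let $A$ be the Magnus subgroup which omits $y_3$. The element $[x_1,y_1][x_2,y_2]$ has stable commutator length $3/2$ in the free group $A$ \cite{Bav91}, but it is a single commutator in $G$. Here every bounded class of $A$ still extends isometrically, by Corollary \ref{cor:magnus}, but the extension of an exact class need not be exact.
\end{rem}

\begin{thebibliography}{BBF+14}

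\bibitem[AR26]{AR26} I.~Agol and Q.~Ren, \emph{Ribbon concordance of fibered knots and compressions of surface homeomorphisms}, arXiv:2603.10884.

\bibitem[Bav91]{Bav91} C.~Bavard, \emph{Longueur stable des commutateurs}, Enseign. Math. \textbf{37} (1991), 109--150.

\bibitem[Bro84]{Bro84} S.~D.~Brodski\u{\i}, \emph{Equations over groups, and groups with one defining relation}, Siberian Math. J. \textbf{25} (1984), 235--251.

\bibitem[BBF+14]{BBF14} M.~Bucher, M.~Burger, R.~Frigerio, A.~Iozzi, C.~Pagliantini and M.~B.~Pozzetti, \emph{Isometric embeddings in bounded cohomology}, J. Topol. Anal. \textbf{6} (2014), 1--25.

\bibitem[Cal09]{Cal09} D.~Calegari, \emph{scl}, MSJ Memoirs 20, Mathematical Society of Japan, 2009.

\bibitem[CW11]{CW11} D.~Calegari and A.~Walker, \emph{Isometric endomorphisms of free groups}, New York J. Math. \textbf{17} (2011), 713--743.

\bibitem[Fri17]{Fri17} R.~Frigerio, \emph{Bounded cohomology of discrete groups}, Mathematical Surveys and Monographs 227, American Mathematical Society, 2017.

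\bibitem[FPS15]{FPS15} R.~Frigerio, M.~B.~Pozzetti and A.~Sisto, \emph{Extending higher-dimensional quasi-cocycles}, J. Topol. \textbf{8} (2015), 1123--1155.

\bibitem[Gro82]{Gro82} M.~Gromov, \emph{Volume and bounded cohomology}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{56} (1982), 5--99.

\bibitem[How81]{How81} J.~Howie, \emph{On pairs of $2$-complexes and systems of equations over groups}, J. Reine Angew. Math. \textbf{324} (1981), 165--174.

\bibitem[How82]{How82} J.~Howie, \emph{On locally indicable groups}, Math. Z. \textbf{180} (1982), 445--461.

\bibitem[HO13]{HO13} M.~Hull and D.~Osin, \emph{Induced quasicocycles on groups with hyperbolically embedded subgroups}, Algebr. Geom. Topol. \textbf{13} (2013), 2635--2665.

\bibitem[Kue15]{Kue15} T.~Kuessner, \emph{Multicomplexes, bounded cohomology and additivity of simplicial volume}, Bull. Korean Math. Soc. \textbf{52} (2015), 1855--1899.

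\bibitem[Mag30]{Mag30} W.~Magnus, \emph{\"Uber diskontinuierliche Gruppen mit einer definierenden Relation (Der Freiheitssatz)}, J. Reine Angew. Math. \textbf{163} (1930), 141--165.

\bibitem[Mar23]{Mar23} A.~Marchand, \emph{Isometric embeddings of surfaces for scl}, preprint, 2023.

\bibitem[MS06]{MS06} N.~Monod and Y.~Shalom, \emph{Orbit equivalence rigidity and bounded cohomology}, Ann. of Math. \textbf{164} (2006), 825--878.

\bibitem[PW25]{PW25} A.~Poulin and K.~Wr\'obel, \emph{Cost of one-relator groups}, preprint, 2025.

\bibitem[Wei72]{Wei72} C.~M.~Weinbaum, \emph{On relators and diagrams for groups with one defining relation}, Illinois J. Math. \textbf{16} (1972), 308--322.

\end{thebibliography}

\end{document}
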